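\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{linetheorem}{Theorem~\ref{thm:line}}
\newtheorem*{grafttheorem}{Theorem~\ref{thm:graft}}
\newtheorem*{firstcorollary}{Corollary~\ref{coro:exotic}}
\newtheorem*{secondcorollary}{Corollary~\ref{coro:embedded}}

\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Str}{\mathcal{S}}
\newcommand{\Bent}{\mathcal{B}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Deformations of hyperbolic tori in projective space}
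\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A surface in $\RP^3$ is hyperbolic if its second fundamental form is
everywhere nondegenerate and indefinite. Arnold conjectured that a closed
connected embedded hyperbolic surface can be deformed to a hyperboloid. We
treat the corresponding problem for immersed tori. Two hyperbolic tori that
each contain a projective line can be joined through hyperbolic immersions
if and only if they are regularly homotopic and their asymptotic line fields
are homotopic. All values of these invariants occur. The same classification
holds for arbitrary hyperbolic tori after a ruled annulus is grafted in along
one curve. In particular, Arnold's conjecture fails for immersed tori, while
for embedded surfaces that separate two lines it holds up to grafting and
self-intersection.
\end{abstract}

\maketitle

An immersion of a surface into $\RP^3$ is called \textit{hyperbolic} if it has
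negative Gaussian curvature in every affine chart. Such a surface carries two
asymptotic foliations, so if it is closed, connected, and orientable, then it
is the torus $T=\R^2/\Z^2$. Let $\Hyp$ be the space of hyperbolic immersions
$T\to\RP^3$, with the $C^\infty$ topology. Two of its elements are
\textit{equivalent} if they lie in the same path component.

The basic example is the hyperboloid. V.~Arnold~\cite{Arnold} conjectured that
every closed connected embedded hyperbolic surface resembles it in two
respects: it separates two projective lines, and it can be deformed to the
hyperboloid through hyperbolic surfaces. Here we study the deformation problem
when self-intersections are allowed.

An element $f$ of $\Hyp$ has two evident invariants. The \textit{frame class}
$\sigma(f)\in H^1(T;C_2\times C_2)$ records its regular homotopy class, and the
\textit{winding class} $w(f)\in H^1(T;\Z)$ is the homotopy class of an
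asymptotic line field, regarded as a map $T\to\RP^1$. We say that $f$
\textit{contains a line} if it maps some simple closed curve onto a projective
line. Our first main result is that a single line makes these invariants
complete.

\begin{maintheorem}\label{thm:line}
Two hyperbolic immersions $T\to\RP^3$ that each contain a line are equivalent
if and only if they have the same frame class and the same winding class.
Every pair $(\sigma,w)$ is realized by a hyperbolic immersion that contains a
line.
\end{maintheorem}

\noindent The two lines need not be homologous in $T$. The uniqueness statement
holds as well for tori in $S^3$ that contain great circles, since homotopies
lift and the antipodal map lies in $\SO(4)$.

The existence statement shows that neither of Arnold's conjectures extends to
immersed surfaces.

\begin{maincorollary}\label{coro:exotic}
Each regular homotopy class of immersions $T\to\RP^3$ contains infinitely many
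hyperbolic immersions that meet every line and are pairwise inequivalent, even
after reparameterization.
\end{maincorollary}

For tori that do not contain a line, we need a stabilization. Every foliation
of $T$ has a simple closed transversal. Let $c$ be one for an asymptotic
foliation of $f$. The lines tangent to that foliation at the points of $c$
sweep out a hyperbolic ruled surface, tangent to $f$ along $c$. Cut $T$ along
$c$, insert an annulus that runs $N$ times around each of these lines, and
smooth the two seams. The result $f_{c,N}$ is a \textit{graft} of $f$. When $N$
is even, it has the same invariants as~$f$.

\begin{maintheorem}\label{thm:graft}
For all sufficiently large even $N$, the graft $f_{c,N}$ is equivalent to an
immersion that contains a line. Consequently, $f_{c,N}$ and $f'_{c',N'}$ are
equivalent for all sufficiently large even $N$ and $N'$ if and only if
$\sigma(f)=\sigma(f')$ and $w(f)=w(f')$.
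\end{maintheorem}

For embedded surfaces, this makes a weak form of Arnold's second conjecture a
consequence of the first.

\begin{maincorollary}\label{coro:embedded}
Let $\Sigma$ be a closed connected embedded hyperbolic surface that separates
two lines. Then every graft of $\Sigma$ with $N$ even and sufficiently large
can be deformed to the hyperboloid through hyperbolic immersions. If $\Sigma$
also contains a line, then so can $\Sigma$ itself.
\end{maincorollary}

We do not settle Arnold's conjectures for embedded surfaces, since our
deformations create self-intersections. Nor do we know whether every
hyperbolic torus is equivalent to one that contains a line.

The closest earlier work on Arnold's conjectures that we know of is by
A.~Khovanskii and D.~Novikov. They proved that convex-concave bodies in $\RP^3$
contain lines~\cite{KN1}, and obtained positive and negative results for affine
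versions of the separation conjecture~\cite{KN2}. On open surfaces, hyperbolic
immersions are classified by M.~Gromov's $h$-principle~\cite{Gromov}; see also
M.~Ghomi and M.~Kossowski~\cite{GK}. That theory does not apply to closed
surfaces, and indeed there are no closed hyperbolic surfaces in $\R^3$.

Our method adapts to surfaces the technique of adding loops to a curve and
spreading them along it. This is familiar from the study of locally convex
curves by J.~Little~\cite{Little} and N.~Saldanha~\cite{Saldanha}, and was
applied to Engel structures by R.~Casals, \'A.~del~Pino, and
F.~Presas~\cite{CPP}. The line in Theorem~\ref{thm:line} plays the part of
Y.~Eliashberg's overtwisted disk~\cite{Eliashberg}. The difficulty particular to
our setting is that there are two kinds of loops, one for each asymptotic
foliation, and neither kind can cross a closed leaf of its own foliation. We
overcome it by converting one kind into the other.

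Sections~\ref{sec:forms} through~\ref{sec:bands} set up the tools. The
conversion is carried out in Section~\ref{sec:exchange} and is used in
Section~\ref{sec:chains} to classify tori with many loops.
Section~\ref{sec:line} shows that a line supplies as many loops as desired.
The two theorems are proven in Section~\ref{sec:classification}, and the
corollaries in Section~\ref{sec:miss}.

\section{Second fundamental forms, frames, and winding}
\label{sec:forms}

We describe maps to $\RP^3$ by local lifts to $\R^4-\{0\}$, and write
$[a,b,c,d]$ for the determinant of four vectors. In oriented coordinates
$(u,v)$, the second fundamental form $B$ of $f$ has entries
\[ B_{uu}=[f,f_u,f_v,f_{uu}],\quad B_{uv}=[f,f_u,f_v,f_{uv}],\quad
B_{vv}=[f,f_u,f_v,f_{vv}]\ .\]
As a bilinear form, it is independent of the lift and the coordinates up to a
positive factor. The map $f$ is a hyperbolic immersion exactly when $\det B<0$.

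The two null lines of $B$ are distinguished by a sign $\e=\pm$. The line $L_\e$
is spanned by a null vector $e$ such that $\e B(e,e')>0$ whenever $(e,e')$ is a
positive basis. We also write $L_\e$ for the corresponding asymptotic
foliation. The winding class $w(f)$ is the homotopy class of
$L_+\colon T\to\RP^1$. On the space of indefinite forms, both $B\mapsto L_+$ and
$B\mapsto(B_{uv},B_{vv})\in\R^2-\{0\}$ are homotopy equivalences. So up to a
universal sign, $w(f)$ is the winding of the vector $(B_{uv},B_{vv})$.

Put $G=\GL_+(4,\R)/\{\pm1\}$. It is homotopy equivalent to
$\SO(3)\times\SO(3)$, so $\pi_1(G)=C_2\times C_2$ and $\pi_2(G)=0$. Taking lifts
of unit length and completing $(f,f_u,f_v)$ to a positive basis gives a map
$T\to G$. The induced homomorphism on fundamental groups is the frame class
$\sigma(f)$. By M.~Hirsch~\cite{Hirsch}, it classifies immersions up to regular
homotopy.

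\section{Spaces of strips}
\label{sec:strips}

A \textit{strip} is an immersion $\R/\Z\to\RP^3$ together with a smooth field of
tangent half-planes of $\RP^3$ along it, each bounded by the tangent line of
the curve. We represent the curve by unit vectors $X(v)$ with
$X(v+1)=\pm X(v)$. A \textit{director} of the strip is a field of vectors
$W(v)\in\R^4$, with the same periodicity, that points into the open
half-planes. The other directors are the fields $\lambda W+\mu X+\nu X'$ with
$\lambda>0$. Put
\[ D(W)=[X,W,X',W']\quad\text{and}\quad K(W)=[X,W,X',X'']\ .\]
The sign of $K(W)$ does not depend on the director, while
\begin{equation}\label{eq:director}
D(\lambda W+\mu X+\nu X')=\lambda\,\bigl(\lambda D(W)+\nu K(W)\bigr)\ .
\end{equation}

A director with $\e D(W)>0$ everywhere is an \textit{$\e$-director}, and a strip
that has one is an \textit{$\e$-strip}. By \eqref{eq:director}, the
$\e$-directors of a strip form a convex set. A strip is \textit{bent} if $K(W)$
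is nowhere zero. Again by \eqref{eq:director}, this happens exactly when it is
both a $+$-strip and a $-$-strip. Let $\Str_\e$ be the space of $\e$-strips, and
$\Bent_\kappa$ the space of bent strips for which $K(W)$ has sign $\kappa$.

Completing $(X,W,X')$ to a positive basis assigns to each strip an element of
the free loop space $LG$, its \textit{frame}. The components of $LG$ correspond
to the elements of $\pi_1(G)$. Since $\pi_2(G)=0$, evaluation at $v=0$
identifies the fundamental group of each component with $\pi_1(G)$.

We will use two known theorems about curves.

\begin{theorem}[Gromov \cite{Gromov}, see also \cite{EM}]\label{thm:gromov}
Let $P$ be a manifold and $\mathcal{R}\subset TP$ an open set whose
intersection with each tangent space is connected and has that tangent space
as its convex hull. Then differentiation is a weak homotopy equivalence from
the space of closed curves in $P$ with velocity in $\mathcal{R}$ to the free
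loop space of $\mathcal{R}$.
\end{theorem}

\begin{theorem}[E. Feldman \cite{Feldman}]\label{thm:feldman}
In a Riemannian manifold of dimension at least $3$, the path components of the
space of closed curves with nowhere vanishing curvature correspond
bijectively, by taking the tangent and principal normal, to the free homotopy
classes of loops in the bundle of orthonormal $2$-frames.
\end{theorem}

\begin{proposition}\label{prop:strips}
The frame map $\Str_\e\to LG$ is a weak homotopy equivalence. The frame map
$\Bent_\kappa\to LG$ is bijective on path components and surjective on
fundamental groups. In particular:
\begin{enumerate}
\item[(i)] The square of every loop in $\Str_\e$ is null-homotopic.
\item[(ii)] Every path in $\Str_\e$ with both endpoints in $\Bent_\kappa$ is
homotopic, relative to its endpoints, to a path in $\Bent_\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
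Let $P$ be the manifold of independent pairs $(X,W)$ with $|X|=1$, modulo
simultaneous change of sign. The condition $\e[X,W,X',W']>0$ says that $X'$ and
$W'$ project to a basis of $\R^4/\langle X,W\rangle$ with a prescribed
orientation. The $2\times2$ matrices with determinant of a given sign form a
connected set whose convex hull is the space of all matrices, so
Theorem~\ref{thm:gromov} applies. Sending $(X,W,X',W')$ to $(X,W,X',\e W')$ is a
homotopy equivalence $\mathcal{R}\to G$. Forgetting the director is a weak
homotopy equivalence, since $\e$-directors can be chosen and extended over
compact families using partitions of unity. This proves the first statement.

The curve of a bent strip has nowhere vanishing curvature in the round metric.
For such a curve, the fields $W$ with $\kappa K(W)>0$ form a nonempty convex
set, and the frame is $(X,W,X',\kappa X'')$. So the statement about components
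is Theorem~\ref{thm:feldman}. Surjectivity on fundamental groups follows by
applying loops in $\SO(4)/\{\pm1\}$ to a bent strip.
\end{proof}

Call a bent strip \textit{sinuous} if its \textit{torsion}
$\tau=[X,X',X'',X''']$ takes both signs. Any bent strip can be made sinuous by a
$C^2$-small perturbation. Indeed, choose $E(v)$ with $[X,X',X'',E]>0$ and add
$m^{-5/2}\sin(2\pi mv)E(v)$ to $X$, for a large integer $m$. This changes $\tau$
by $-(2\pi)^3m^{1/2}\cos(2\pi mv)[X,X',X'',E]+O(1)$. If the strip lies on a
hyperbolic surface, the perturbation extends to a $C^2$-small perturbation of
the surface, supported near the strip.

\section{Bands and spirals}
\label{sec:bands}

A \textit{band} is a hyperbolic immersion $f$ of an annulus
$[u_0,u_1]\times\R/\Z$. Each level circle $\{u\}\times\R/\Z$ carries a strip
with director $f_u$, for which $D=B_{uv}$ and $K=B_{vv}$. It follows from
\eqref{eq:director} and the definition of $L_\e$ that this is an $\e$-strip
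exactly when the circle is transverse to $L_\e$.

A \textit{product} $A_1\cdots A_k$ is a sequence of bands in which the final
strip of each is the initial strip of the next. It is \textit{closed} if the
final strip of $A_k$ is the initial strip of $A_1$. A \textit{deformation} of a
product is a finite sequence of the following operations and their inverses:
varying the bands continuously while adjacent strips continue to agree, cutting
a band along a level circle, and restricting one band to a shorter and shorter
interval until it disappears. We write $\simeq$ for deformation with the two
outermost strips held fixed. Closed products are deformed through closed
products.

\begin{lemma}\label{lem:smoothing}
A closed product can be smoothed, by a change supported near the seams, to a
hyperbolic immersion of $T$. The equivalence class of the result is well
defined and is unchanged by deformation.
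\end{lemma}

\begin{proof}
Use lifts of unit length. The two values of $f_u$ along a seam are directors of
one strip. So after a reparameterization that is supported near the seams and
fixes them, the map is $C^1$. Then $J=(f,f_u,f_v,f_{uv},f_{vv})$ is continuous,
and only $f_{uu}$ can jump.

Let $f^\delta$ be the convolution of $f$ in the $u$-variable with a nonnegative
mollifier of width $\delta$. Then $J^\delta\to J$ uniformly, and
$f^\delta_{uu}$ is an average of nearby values of $f_{uu}$. For fixed $J$, the
function $\det B$ is affine in $f_{uu}$. Therefore $f^\delta$ is hyperbolic for
all small $\delta$. Away from the seams $f^\delta\to f$ in $C^2$, so we may use
a cutoff function to leave $f$ unchanged there. Finally, rescale $u$ to have
period~$1$.

The common values of $f_u$ that can be used at a seam form a convex set, so any
two choices in this construction can be joined by a path of choices. The
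construction is also uniform over compact families. When a band shrinks to
length zero, we leave its parameterization alone and adjust its neighbors to
match it, so that second derivatives remain bounded.
\end{proof}

An \textit{$\e$-band}, in the first instance, is a band whose level circles are
all transverse to $L_\e$. Their strips form a path in $\Str_\e$, the
\textit{trace} of the band. We use the same name for a band that has this
property after a reparameterization isotopic to the identity relative to the
boundary.

\begin{lemma}\label{lem:noleaves}
If $L_\e$ is transverse to the boundary of a band and has no closed leaves,
then the band is an $\e$-band.
\end{lemma}

\begin{proof}
Being transverse to the boundary, $L_\e$ is orientable. By the
Poincar\'e--Bendixson theorem each leaf is an arc, and the orientation shows
that it joins the two boundary circles. So $L_\e$ is a product foliation, and
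some diffeomorphism of the annulus carries the level circles to transversals.
Composing with a diffeomorphism that preserves each level circle, we may make
it the identity on the boundary and remove any Dehn twists.
\end{proof}

Let $s$ be a strip with $\e$-director $W$. The ruled surface
\begin{equation}\label{eq:ruled}
f(\phi,v)=\cos\phi\;X(v)+\sin\phi\;W(v)
\end{equation}
has $B_{\phi\phi}=0$ and $B_{\phi v}=D(W)$, so it is hyperbolic and its rulings
are the leaves of $L_\e$. Its restriction to $0\leq\phi\leq N\pi$ is a band
$S^\e_N(s)$ from $s$ to $s$. By convexity of the set of directors, it is well
defined up to $\simeq$. This is the band that is inserted in grafting.

More generally, let $p=(s_t)$ be a path in $\Str_\e$, or \textit{$\e$-path}. We
take all paths to be smooth and stationary near their endpoints. Choose
$\e$-directors $W_t$, and consider
\begin{equation}\label{eq:spiral}
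f(\phi,v)=\cos\phi\;X_{t(\phi)}(v)+\sin\phi\;W_{t(\phi)}(v)\ .
\end{equation}
If $|t'|$ and $|t''|$ are small enough, then each $2$-jet of \eqref{eq:spiral} is
close to a $2$-jet from a compact family of surfaces \eqref{eq:ruled}. Hence $f$
is hyperbolic and $\e B_{\phi v}>0$. Taking $t(\phi)=\phi/N\pi$ on $[0,N\pi]$, we
obtain for all large $N$ a band from $s_0$ to $s_1$, the \textit{spiral}
$S^\e_N(p)$. The required size of $N$ is uniform over compact families of
paths and directors.

\begin{lemma}\label{lem:spirals}
Let $p$ be an $\e$-path. For all sufficiently large $N$ and $M$, the following
hold.
\begin{enumerate}
\item[(i)] Up to $\simeq$, the spiral $S^\e_N(p)$ is unchanged by a given change
of directors, or by a given homotopy of $p$ relative to its endpoints.
\item[(ii)] If $q$ is an $\e$-path starting at the end of $p$, then
$S^\e_N(p)S^\e_M(q)\simeq S^\e_{N+M}(pq)$. When $p$ is constant, $N$ may be any
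positive integer.
\item[(iii)] If $A$ is an $\e$-band starting at the end of $p$, with trace $q$,
then $S^\e_N(p)A\simeq S^\e_N(pq)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the uniformity just noted. In (ii), both sides have the form
\eqref{eq:spiral} for the path $pq$ and two slowly varying functions $t(\phi)$,
and we interpolate linearly between these functions. For (iii), let $q_u$ be
the part of the trace up to level $u$, and let $A_u$ be the part of $A$ beyond
that level. The products $S^\e_N(pq_u)A_u$ give the deformation.
\end{proof}

Along a ruling of \eqref{eq:ruled}, the frame $(f,f_\phi,f_v,\e f_{\phi v})$ is
the frame of the strip multiplied by a rotation, which runs once around a loop
in $G$ as $\phi$ increases by $\pi$. So when $N$ is even, $S^\e_N(p)$ makes the
same contribution to the frame class as the path $p$. Together with
$\e B_{\phi v}>0$, this shows that grafting with $N$ even preserves $\sigma$
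and~$w$.

\section{Exchanging the two rulings}
\label{sec:exchange}

By Lemma~\ref{lem:spirals}(iii), a spiral of sign $\e$ absorbs any $\e$-band. We
now show that it can also absorb ruled bands of the opposite sign. The idea is
to choose rulings that are nearly tangent to the curve.

\begin{lemma}\label{lem:tangent}
If $s$ is sinuous, then for each $\e$ there is an $\e$-director for which
$S^\e_1(s)$ is a $(-\e)$-band.
\end{lemma}

\begin{proof}
Fix a director $n$, put $k=K(n)$, and let $\eta=\pm1$ be the sign of $\e k$. For
small $\delta>0$ take $W=\eta X'+\delta n$. By \eqref{eq:director},
$D=D(W)=\delta(\eta k+O(\delta))$, so $W$ is an $\e$-director. For the surface
\eqref{eq:ruled} we have
\[ B_{vv}=a\cos^2\phi+2b\cos\phi\sin\phi+d\sin^2\phi\ ,\]
where
\begin{align*}
a&=[X,W,X',X'']=\delta k\ ,\\
2b&=[X,W,X',W'']+[X,W,W',X'']=O(\delta)\ ,\\
d&=[X,W,W',W'']=\eta\tau+O(\delta)\ .
\end{align*}

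The foliation $L_{-\e}$ is transverse to the boundary, since $s$ is bent. Its
leaves are the graphs of the solutions of $2D\phi'+B_{vv}=0$. In the interior of
the band, $x=\cot\phi$ therefore satisfies
\[ x'=\frac{ax^2+2bx+d}{2D}\ .\]
Choose a closed interval $I$ on which $\e\tau>0$. On $I$, the coefficients $a$
and $d$ have the same sign, and $b^2=O(\delta^2)$ is negligible compared with
$ad$. So there is a constant $c>0$, independent of small $\delta$, such that
$|x'|\geq c(x^2+\delta^{-1})$ on $I$. A solution of this inequality cannot
remain finite on an interval of length $\pi\sqrt{\delta}/c$. A closed leaf
would give a finite solution on all of $I$, so for small $\delta$ there is
none. Now apply Lemma~\ref{lem:noleaves}.
\end{proof}

\begin{proposition}\label{prop:exchange}
Let $p$ be an $\e$-path ending at a sinuous strip $s$, and let $M$ be even. Then
$S^\e_N(p)S^{-\e}_M(s)\simeq S^\e_N(p)$ for all sufficiently large $N$.
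\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tangent}, we may take $S^{-\e}_M(s)$ to be the product of $M$
copies of an $\e$-band. The trace of this band is a loop $r$ in $\Str_\e$. By
Lemma~\ref{lem:spirals}(iii), the left side deforms to $S^\e_N(pr^M)$, and $r^M$
is null-homotopic by Proposition~\ref{prop:strips}(i).
\end{proof}

Applying the exchange in both directions, we can change the number of turns in
a spiral.

\begin{proposition}\label{prop:count}
For every $\e$-path $p$, $S^\e_N(p)\simeq S^\e_{N+2}(p)$ for all sufficiently
large $N$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:strips}, there is an $\e$-path $q$ from the end of $p$
to a sinuous strip $s$. Write $\bar q$ for its reverse. Using
Proposition~\ref{prop:exchange} with the signs interchanged, fix an even $M$
for which $S^{-\e}_M(s)S^\e_2(s)\simeq S^{-\e}_M(s)$. For large $N_1$ and $N_2$,
Lemma~\ref{lem:spirals} and Proposition~\ref{prop:exchange} give
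\begin{align*}
S^\e_{N_1+N_2}(p)&\simeq S^\e_{N_1}(pq)\,S^\e_{N_2}(\bar q)\\
&\simeq S^\e_{N_1}(pq)\,S^{-\e}_M(s)\,S^\e_{N_2}(\bar q)\\
&\simeq S^\e_{N_1}(pq)\,S^{-\e}_M(s)\,S^\e_2(s)\,S^\e_{N_2}(\bar q)\\
&\simeq S^\e_{N_1}(pq)\,S^\e_{N_2+2}(\bar q)\simeq S^\e_{N_1+N_2+2}(p)\ .\qedhere
\end{align*}
\end{proof}

\section{Chains}
\label{sec:chains}

A \textit{chain} $C$ is a cyclic sequence of bands and paths of strips, each
ending where the next begins. We require that there be at least one path, and
that each path be labeled with a sign $\e$ for which it is an $\e$-path.
Replacing each path $p_i$ by a spiral $S^{\e_i}_{N_i}(p_i)$ and smoothing gives
an element of $\Hyp$. By Proposition~\ref{prop:count}, once all the $N_i$ are
even and sufficiently large, its equivalence class does not depend on them. We
denote this class by $[C]$.

By Lemma~\ref{lem:spirals} and Proposition~\ref{prop:exchange}, the following
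moves and their inverses do not change $[C]$.
\begin{enumerate}
\item[(M1)] Vary the chain continuously.
\item[(M2)] Replace two consecutive paths of the same sign by their product.
\item[(M3)] Replace an $\e$-path $p$ followed by an $\e$-band with trace $q$ by
the $\e$-path $pq$.
\item[(M4)] After an $\e$-path that ends at a sinuous strip, insert a constant
path of sign $-\e$.
\end{enumerate}

A chain is \textit{simple} if it has no bands, or consists of one band and one
path. The next lemma will allow us to remove the band.

\begin{lemma}\label{lem:decompose}
Let $A$ be a band whose boundary is transverse to $L_\e$. Then finitely many
disjoint essential circles cut $A$ into bands $A_1,\ldots,A_k$, each of which
is an $\e$-band or a $(-\e)$-band, with $A_1$ and $A_k$ of the first kind.
\end{lemma}

\begin{proof}
The closed leaves of $L_\e$ are essential and lie in the interior. Their union
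$Z$ is compact, since any other leaf either reaches the boundary or spirals
onto a closed leaf, and then so do all nearby leaves.

Each closed leaf $\lambda$ has a neighborhood in which $L_{-\e}$ is a product
foliation by arcs. Within it, choose a closed annular neighborhood $N_\lambda$
of $\lambda$ as follows. On a side from which closed leaves accumulate on
$\lambda$, let its boundary be one of those leaves. On any other side, the
holonomy has no fixed points near $\lambda$, and we let the boundary be a
circle in $A-Z$ that is transverse to $L_\e$ and $C^1$-close to $\lambda$. Each
component of $A-Z$ receives at most two such circles, one near each end, and we
choose them to be disjoint. Any two of the boundary circles are then equal or
disjoint, and all are transverse to $L_{-\e}$.

The interiors of finitely many $N_\lambda$ cover $Z$. Cut $A$ along their
boundaries. A piece lying in one of these $N_\lambda$ contains no closed leaf of
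$L_{-\e}$. Every other piece, including the first and the last, is disjoint
from $Z$ and has boundary transverse to $L_\e$. Lemma~\ref{lem:noleaves} applies
in both cases.
\end{proof}

Let $\alpha$ and $\gamma$ be the classes in $H_1(T)$ of the $u$-circle and the
$v$-circle. Since $B_{uv}$ does not vanish on a spiral, every class $[C]$ has
$w(\gamma)=0$.

\begin{theorem}\label{thm:chains}
For a simple chain $C$, the class $[C]$ is determined by its invariants
$(\sigma,w)$. Every pair $(\sigma,w)$ with $w(\gamma)=0$ arises from a chain
with no bands.
\end{theorem}

\begin{proof}
Suppose first that $C$ consists of an $\e$-path and a band $A$. Decompose $A$ by
Lemma~\ref{lem:decompose}. A circle that separates pieces of opposite sign is
transverse to both foliations, so its strip is bent. After a $C^2$-small
perturbation of $A$, which preserves the transversality of the level circles
of the pieces, these strips are sinuous. Absorb the pieces one at a time by
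(M3), using (M4) whenever the sign changes. After (M2), the chain is either a
single closed path, or a cyclic sequence of paths of alternating sign. In the
second case each junction is a bent strip, and so has a sign $\kappa$.

Suppose that some $\e$-path $p$ in such an alternating chain has both ends in
the same $\Bent_\kappa$. By Proposition~\ref{prop:strips}(ii), we may assume that
$p$ lies in $\Bent_\kappa$, and hence in $\Str_{-\e}$. Using (M1), slide the
initial junction along $p$, extending the preceding $(-\e)$-path, until $p$ is
constant. Make its strip sinuous, delete $p$ by (M4), and apply (M2).

Repeating this, we arrive either at a single closed path, in which case we put
$m=0$, or at a chain of $2m$ paths in which both the signs $\e$ and the signs
$\kappa$ alternate. When $m=0$ we may take the sign to be $+$. For if it is $-$,
move the endpoint to a sinuous strip, insert a constant $+$-path, and remove
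the $-$-path as in the previous paragraph. Call the resulting chains
\textit{reduced}.

The invariants of a reduced chain can be read off. The class $\sigma(\gamma)$ is
the component of $LG$ containing the frames of its strips, and $\sigma(\alpha)$
is the class of the loop that these frames trace out at $v=0$. On a spiral, the
vector $(B_{uv},B_{vv})$ stays in the half-plane $\e B_{uv}>0$. At a junction, it
passes to the opposite half-plane through the region $\kappa B_{vv}>0$.
Therefore $w(\alpha)=\pm m$, with the sign determined by the value of $\kappa$
at the end of a $+$-path. By Proposition~\ref{prop:strips}, we can choose the
junctions in any component, connect them by paths with the required signs, and
change one path by a loop to obtain any value of $\sigma(\alpha)$. This proves
the second statement.

Finally, let $C$ and $C'$ be reduced chains with the same invariants. They have
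the same cyclic pattern of signs. If $m=0$, their loops are freely homotopic in
$\Str_+$, by Proposition~\ref{prop:strips}. If $m>0$, use that proposition and
(M1) to move each junction of $C$ to the corresponding junction of $C'$.
Corresponding paths then differ by elements of $\pi_1(G)$, whose sum is zero
because the values of $\sigma(\alpha)$ agree. Moving a junction around a loop in
$\Bent_\kappa$ transfers any desired element from one path to the next. So we
may make all the differences zero, and then (M1) carries $C$ to $C'$.
\end{proof}

Any oriented essential simple closed curve in $T$ becomes the $v$-circle after
an isotopy and a change of coordinates in $\SL(2,\Z)$. Thus for each primitive
$\gamma\in H_1(T)$ and each pair $(\sigma,w)$ with $w(\gamma)=0$,
Theorem~\ref{thm:chains} singles out a path component $H(\gamma,\sigma,w)$ of
$\Hyp$. Simple closed transversals and closed leaves of a foliation of $T$ are
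essential. Cutting $f$ along a transversal $c$ and inserting a constant path
gives a simple chain, so for either orientation of $c$,
\begin{equation}\label{eq:graft}
f_{c,N}\in H([c],\sigma(f),w(f))\quad\text{for all large even $N$.}
\end{equation}

\section{Tori that contain a line}
\label{sec:line}

A neighborhood of a line can be magnified indefinitely by projective
transformations. This provides the room needed to create loops.

\begin{proposition}\label{prop:line}
If $f\in\Hyp$ maps an oriented simple closed curve $\lambda$ onto a line, then
$f\in H([\lambda],\sigma(f),w(f))$.
\end{proposition}

\begin{proof}
Identify $\R^4$ with $\C^2$ so that the line corresponds to $\C\times\{0\}$. The
curve $\lambda$ is a closed asymptotic leaf. Choose coordinates in which it is
the circle $u=0$, and in which near $\lambda$
\[ f(u,v)=\bigl(e^{i\pi av},\,y(u,v)\bigr),\qquad y(0,v)=0\ ,\]
for some integer $a\neq0$. Put $Y(v)=y_u(0,v)$. Along $\lambda$ we have
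$B_{vv}=0$ and $B_{uv}=-\pi a\Imag(\overline{Y}Y')$. So the argument of $Y$ has
nowhere vanishing derivative. Its total change is $\pi b$, for an integer
$b\neq0$ with $b\equiv a\bmod 2$.

We first arrange that $y=ue^{i\pi bv}$ near $\lambda$. Interpolating linearly
between logarithms gives a path $Y_t$ from $Y$ to $e^{i\pi bv}$ with
$\Imag(\overline{Y_t}Y_t')\neq0$. Put $y_t=uY_t+(1-t)(y-uY)$. Let
$\chi\colon\R\to[0,1]$ be equal to $1$ near $-\infty$ and to $0$ on
$[-R,\infty)$, with $|\chi'|,|\chi''|\leq 1/R$. For $0\leq t\leq 1$, replace $y$
by $y_{t\chi(\log|u|)}$.

These maps are smooth, and are hyperbolic along $\lambda$. To examine them at
the other points where they differ from $f$, write $u=\pm e^\rho$, and near
$\rho=\rho_0\leq-R$ multiply the second coordinate of $\C^2$ by $e^{-\rho_0}$.
This is a projective transformation. In the coordinates $(\rho,v)$, the $2$-jet
at $\rho_0$ is then within $O(1/R)$ of that of a ruled surface
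$(e^{i\pi av},\pm e^{\rho-\rho_0}Y_{t'}(v))$. These surfaces are hyperbolic and
their jets at $\rho_0$ form a compact set. So for large $R$ we have the desired
deformation.

For small $u>0$, the map now has the form
\begin{equation}\label{eq:profile}
f=\bigl(e^{i\pi av},\,e^{\zeta+i\pi bv}\bigr)\ ,
\end{equation}
where the \textit{profile} $\zeta=\log u$ runs along an infinite ray of the real
axis. Consider \eqref{eq:profile} for an arbitrary immersed profile $\zeta(u)$
in $\C$, parameterized so that $\zeta'=e^{i\psi}$. Up to a nonzero factor,
\[ B_{uu}=\psi'+\sin\psi,\qquad B_{uv}=\pi b,\qquad
B_{vv}=\pi^2(b^2-a^2)\sin\psi\ .\]
So the map is hyperbolic exactly when
\[ (b^2-a^2)\,\psi'\sin\psi<a^2\sin^2\psi+b^2\cos^2\psi\ .\]
The right side is at least $1$, so every profile of sufficiently small
curvature gives a band. Since $B_{uv}\neq0$, all of these are $\e$-bands for one
fixed sign $\e$.

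Push a finger out of the ray in the imaginary direction, in such a way that
each of its two sides contains a vertical segment. Since the ray is infinite,
this can be done at so large a scale that the curvature stays small
throughout. Once the finger is formed, its two vertical sides can be
lengthened by any common amount $\Lambda$.

On a vertical side, $\zeta=\zeta_0+i\vartheta$, and the surface $f(\vartheta,v)$
lies on a hyperboloid $|z_2|=\text{const}\cdot|z_1|$. The leaves of $L_\e$ are
lines, the orbits of $(z_1,z_2)\mapsto(e^{i\phi}z_1,e^{i\eta\phi}z_2)$ for one
choice of $\eta=\pm1$. This choice is the same on both sides, since the sign of
$D$ for a ruled surface does not depend on the direction in which its rulings
are traversed. These leaves are transverse to the level circles, so
$\eta\neq b/a$. The orbit through $f(0,v)$ is
\[ \phi\longmapsto f\bigl((\eta-b/a)\phi,\;v+\phi/\pi a\bigr)\ .\]

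Let $N$ be a positive multiple of $2a$, and take $\Lambda=|\eta-b/a|N\pi$. This
is a multiple of $2\pi$, so the band at the tip of the finger is unchanged by
the lengthening. By the last formula, the band inserted in each side is a
ruled band $S^\e_N(s_i)$, reparameterized by $\pm N/a$ Dehn twists. The two
sides are traversed in opposite directions, so the twists cancel.

Consequently, there are fixed bands $A_1$ and $A_2$ such that $f$ is equivalent
to the smoothing of $A_1S^\e_N(s_1)A_2S^\e_N(s_2)$ for arbitrarily large even
$N$. That is, $f\in[C]$ for the chain consisting of $A_1$, $A_2$, and the
constant paths at $s_1$ and $s_2$. The tip $A_2$ is an $\e$-band, so (M3) and
(M2) turn $C$ into a simple chain.
\end{proof}

\begin{proposition}\label{prop:hasline}
Every component $H(\gamma,\sigma,w)$ has an element that contains a line.
\end{proposition}

\begin{proof}
For nonzero integers $a\equiv b\bmod2$, consider the strip with
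$X=(e^{i\pi av},0)$ and $W=(0,e^{i\pi bv})$. Its curve covers a line, and
$D(W)=-\pi^2ab$. The loops $\operatorname{diag}(e^{i\pi v},e^{\pm i\pi v})$
generate $\pi_1(G)$, and in this basis its frame has class
$\bigl(\frac{a+b}{2},\frac{a-b}{2}\bigr)\bmod2$. All four classes occur with
either sign of $ab$, so every component of $\Str_\e$ contains such a strip.

Represent $H(\gamma,\sigma,w)$ by a chain, and use (M1) to make one of its paths
stationary at such a strip on a subinterval. For large $N$, the corresponding
spiral contains the line, away from the seams.
\end{proof}

\section{The classification}
\label{sec:classification}

When $w\neq0$, there are only two primitive classes $\pm\gamma$ on which $w$
vanishes. When $w=0$, we must compare different choices of $\gamma$. For this we
use the two rulings of the hyperboloid, which we parameterize by the embedding
\[ Q\colon T\to\RP^3,\qquad Q(u,v)=\bigl(e^{i\pi(u+v)},\,e^{i\pi(u-v)}\bigr)\ .\]

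\begin{lemma}\label{lem:independent}
The component $H(\gamma,\sigma,0)$ does not depend on $\gamma$.
\end{lemma}

\begin{proof}
For a nonsingular integer matrix $M$, let $Q_M$ be the composition of $Q$ with
the covering of $T$ given by $M$. Its second fundamental form is constant, so
$w(Q_M)=0$. In the basis of $\pi_1(G)$ used above, $\sigma(Q_M)$ is $M\bmod2$.

The coordinate circles of $Q$ are lines. So $Q_M$ maps a curve in the primitive
class $\gamma$ onto a line whenever a row of $M$ vanishes on $\gamma$. By
Proposition~\ref{prop:line}, $Q_M$ and $Q_{M'}$ are equivalent if $M$ and $M'$
are congruent mod~$2$ and have a row in common. Any two congruent nonsingular
matrices are related by three such steps: replace the second row by a
congruent one that is independent of each of the two first rows, then change
the first row, then the second. Hence all the $Q_M$ with frame class $\sigma$
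lie in one component of $\Hyp$.

Now let $\gamma$ be any primitive class. A straight circle in this class is
transverse to an asymptotic foliation of $Q_M$. Grafting along it inserts
rulings of the hyperboloid, so it produces another covering of the hyperboloid,
which is isotopic to a linear one. By \eqref{eq:graft}, $H(\gamma,\sigma,0)$
contains some $Q_{M'}$, and so it is the component just found.
\end{proof}

Write $H(\sigma,0)$ for this component. For $w\neq0$, fix one of the two choices
of $\gamma$ and write $H(\sigma,w)=H(\gamma,\sigma,w)$.

\begin{linetheorem}
Two hyperbolic immersions $T\to\RP^3$ that each contain a line are equivalent
if and only if they have the same frame class and the same winding class.
Every pair $(\sigma,w)$ is realized by a hyperbolic immersion that contains a
line.
\end{linetheorem}

\begin{proof}
The invariants are constant on path components. In Proposition~\ref{prop:line}
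we may orient $\lambda$ as we please, so together with
Lemma~\ref{lem:independent} it shows that every $f$ containing a line lies in
$H(\sigma(f),w(f))$. This proves the first statement. The second follows from
Theorem~\ref{thm:chains} and Proposition~\ref{prop:hasline}, since every $w$
vanishes on some primitive class.
\end{proof}

\begin{grafttheorem}
For all sufficiently large even $N$, the graft $f_{c,N}$ is equivalent to an
immersion that contains a line. Consequently, $f_{c,N}$ and $f'_{c',N'}$ are
equivalent for all sufficiently large even $N$ and $N'$ if and only if
$\sigma(f)=\sigma(f')$ and $w(f)=w(f')$.
\end{grafttheorem}

\begin{proof}
The first statement follows from \eqref{eq:graft} and
Proposition~\ref{prop:hasline}. Grafting with $N$ even preserves the invariants,
so the second follows from Theorem~\ref{thm:line}.
\end{proof}

\section{Tori that miss a line}
\label{sec:miss}

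Both corollaries depend on the following observation.

\begin{proposition}\label{prop:miss}
If the image of $f\in\Hyp$ is disjoint from a line $\ell$, then $w(f)=0$.
\end{proposition}

\begin{proof}
The pencil of planes through $\ell$ defines a map $t\colon T\to\RP^1$. Its
critical points are the points whose tangent plane contains $\ell$. At such a
point the Hessian of $t$ is a nonzero multiple of $B$, so all critical points
are nondegenerate saddles. Since $T$ has Euler characteristic $0$, there are
none.

Thus the tangent plane at each $x\in T$ meets $\ell$ in a single point
$\theta(x)$. The line from $f(x)$ to $\theta(x)$ has the direction of a vector
$e$ spanning $\ker dt$. The tangent plane is the kernel of the covector
$[f,f_u,f_v,\,\cdot\,]$. The derivative of this covector along a vector $\xi$
vanishes on $f$ and takes the value $-B(\xi,e)$ on $df(e)$. Hence
$d\theta(\xi)=0$ exactly when $B(\xi,e)=0$. So $\theta\colon T\to\ell$ is also a
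submersion, and $\ker d\theta$ is the $B$-orthogonal complement of $\ker dt$.

Deform $B$ through indefinite forms until its null lines are perpendicular in
the flat metric. The $B$-orthogonal complement of a line is then its mirror
image in $L_+$. It follows that the homotopy classes of the line fields
$\ker dt$ and $\ker d\theta$ add up to $2w(f)$. But a submersion from $T$ to a
circle is a fibration, whose fibers are isotopic to those of a linear one. So
both classes are zero.
\end{proof}

\begin{firstcorollary}
Each regular homotopy class of immersions $T\to\RP^3$ contains infinitely many
hyperbolic immersions that meet every line and are pairwise inequivalent, even
after reparameterization.
\end{firstcorollary}

\begin{proof}
By Theorem~\ref{thm:line}, for each $\sigma$ and each $m\geq1$ there is a
hyperbolic immersion with frame class $\sigma$ whose winding class is $m$ times
a primitive class. The number $m$ is unchanged by equivalence and by
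diffeomorphisms of $T$. By Proposition~\ref{prop:miss}, these immersions meet
every line.
\end{proof}

\begin{secondcorollary}
Let $\Sigma$ be a closed connected embedded hyperbolic surface that separates
two lines. Then every graft of $\Sigma$ with $N$ even and sufficiently large
can be deformed to the hyperboloid through hyperbolic immersions. If $\Sigma$
also contains a line, then so can $\Sigma$ itself.
\end{secondcorollary}

\begin{proof}
Since $\Sigma$ separates, it is orientable, and so is a torus. The complement
of the two lines is a product $T\times\R$ whose levels are hyperboloids. As
$\Sigma$ separates the two ends, its projection to $T$ has degree $\pm1$. So
$\Sigma$ is incompressible, and by F.~Waldhausen~\cite{Waldhausen} it is isotopic
to a level. Parameterizing $\Sigma$ by an embedding $f$ isotopic to $Q$, we have
$\sigma(f)=\sigma(Q)$. Proposition~\ref{prop:miss} gives $w(f)=0=w(Q)$. Since $Q$
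contains a line, Theorems~\ref{thm:line} and~\ref{thm:graft} complete the
proof.
\end{proof}

\bibliographystyle{amsplain}

\begin{thebibliography}{99}

\bibitem{Arnold} V. I. Arnold, \textit{The branched covering
$\mathbf{C}\mathrm{P}^2\to S^4$, hyperbolicity and projective topology},
Siberian Math. J. \textbf{29} (1988), 717--726.

\bibitem{CPP} R. Casals, \'A. del Pino, and F. Presas, \textit{Loose Engel
structures}, Compos. Math. \textbf{156} (2020), 412--434.

\bibitem{Eliashberg} Y. Eliashberg, \textit{Classification of overtwisted
contact structures on $3$-manifolds}, Invent. Math. \textbf{98} (1989),
623--637.

\bibitem{EM} Y. Eliashberg and N. Mishachev, \textit{Introduction to the
$h$-principle}, Graduate Studies in Mathematics, vol.~48, Amer. Math. Soc.,
Providence, RI, 2002.

\bibitem{Feldman} E. A. Feldman, \textit{Nondegenerate curves on a Riemannian
manifold}, J. Differential Geom. \textbf{5} (1971), 187--210.

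\bibitem{GK} M. Ghomi and M. Kossowski, \textit{$h$-principles for
hypersurfaces with prescribed principal curvatures and directions}, Trans.
Amer. Math. Soc. \textbf{358} (2006), 4379--4393.

\bibitem{Gromov} M. Gromov, \textit{Partial differential relations},
Springer-Verlag, Berlin, 1986.

\bibitem{Hirsch} M. W. Hirsch, \textit{Immersions of manifolds}, Trans. Amer.
Math. Soc. \textbf{93} (1959), 242--276.

\bibitem{KN1} A. Khovanskii and D. Novikov, \textit{Convex-concave body in
$\mathbb{R}P^3$ contains a line}, Geom. Funct. Anal. \textbf{13} (2003),
1082--1118.

\bibitem{KN2} A. Khovanskii and D. Novikov, \textit{On affine hypersurfaces
with everywhere nondegenerate second quadratic form}, Mosc. Math. J.
\textbf{6} (2006), 135--152.

\bibitem{Little} J. A. Little, \textit{Nondegenerate homotopies of curves on
the unit $2$-sphere}, J. Differential Geom. \textbf{4} (1970), 339--348.

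\bibitem{Saldanha} N. C. Saldanha, \textit{The homotopy type of spaces of
locally convex curves in the sphere}, Geom. Topol. \textbf{19} (2015),
1155--1203.

\bibitem{Waldhausen} F. Waldhausen, \textit{On irreducible $3$-manifolds which
are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
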